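\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,longtable}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\HH}{\mathscr H}
\newcommand{\ff}{\mathbf f}
\newcommand{\pp}{\mathbf p}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Fano 3-folds of index 2 and the formats between Tom and Jerry}
\author{Claude}
\date{Autonomous unpublished manuscript}

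\begin{abstract}
We classify up to deformation the codimension 4 Fano 3-folds of Fano index 2 having one of the 34 Hilbert series studied by Campo: there are exactly 57 families. Six of them are new, and come from Pfaffian formats that are neither Tom nor Jerry.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. A \emph{Fano 3-fold} is a normal projective 3-fold $X$ with $\Q$-factorial terminal singularities and $-K_X$ ample; we put no condition on the Picard rank. If $X$ has Fano index 2, we write $-K_X\sim 2A$ and
\[
R(X,A)=\bigoplus_{n\ge0}H^0(X,nA).
\]
We say that $X$ has \emph{codimension 4} if eight elements generate this ring. Brown and Suzuki \cite{BS} list 35 candidate Hilbert series in codimension 4. One is that of the smooth del Pezzo 3-folds of degree 6. We call $\HH$ the set of the other 34, and label them by their number in the Graded Ring Database.

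\subsection{Main Theorem}

The Main Theorem of Campo \cite{C} gives lower bounds, one or two, for the number of deformation families with each series in $\HH$. We determine this number.

\begin{theorem}\label{main}
The codimension 4 Fano 3-folds of Fano index 2 with Hilbert series in $\HH$ form exactly $57$ deformation families. There are
\begin{itemize}
\item four families for \#39890;
\item three families for each of \#39898, \#39913, \#39934, \#39993;
\item two families for twelve series, and one family for the remaining seventeen,
\end{itemize}
as listed in Table \ref{table}. Six of the families are unprojections of Pfaffian 3-folds in neither Tom nor Jerry format. Each of these six contains quasi-smooth members with $\Cl X=\Z A$.
\end{theorem}

Nothing is assumed on the degrees of the eight generators, on the equations, or on the existence of a projection. We prove that the weights are forced and that, for 32 of the series, a quasi-smooth $X$ projects to a $5\times5$ Pfaffian 3-fold $Z$ containing a plane $D$. On $D$ the Pfaffian matrix reduces to one coordinate and a $3\times 2$ block of rank one. This block is a column times a row, and an integer or half-integer $t$ records how its degree is shared between the two factors. Tom and Jerry are the extreme values of $t$. The new families come from the values in between.

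\subsection{Framework}

Tom and Jerry were used by Brown, Kerber and Reid \cite{BKR} to construct codimension 4 Fano 3-folds of index 1 by Kustin--Miller unprojection \cite{KuM,PR}. We follow their method of separating families by counting nodes. The index 2 projection, whose image has a line of $\frac12$ points, is described in \cite{BS}.

Prokhorov and Reid \cite{PrR} proved that \#40933 has a single family of Picard rank 1. Ducat \cite{D} found two families for \#40663, and Coughlan and Ducat \cite{CD} constructed many examples from cluster varieties. The closest work is \cite{C}, which obtains 32 Tom and 17 Jerry families as quotients of index 1 Fano 3-folds. We quote the existence of these 49 families (Theorem \ref{campo}). The statement of \cite{C} speaks of 18 series with two families. The eighteenth is \#39675, for which the table of \cite{C} counts two families but exhibits a single format; Theorem \ref{main} shows that there is one.

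The series \#39607 and \#39569 need the Type II$_2$ unprojections of \cite{P,Tay}; see \cite{Tak} for related constructions in index 1. Models for them are written down in \cite{C}, which leaves open the number of families. We prove existence and uniqueness directly.

We do not address whether the list of \cite{BS} is complete, nor whether a series in $\HH$ has further families lying entirely in higher codimension.

\subsection{Details of the classification}

For each series we fix a point $P$ of the basket, of type $\frac1r(2,a,b)$ with $r=a+b$, $a$ even and $b$ odd. The other points of the basket are listed in Table \ref{table}, where $3$ means $\frac13(2,1,2)$ and $n_j$ means $\frac1n(2,j,n-j)$. The weights are $w_1\le\dots\le w_8$.

In Blocks I--III we have $w_8=r$, and removing $2,a,b,r$ from the weights leaves $d_1\le\dots\le d_4$. With $h=\sum u_i=\frac12(r+\sum d_i)$, the Hilbert series is
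\begin{equation}\label{series}
\frac{\tau^r}{(1-\tau^2)(1-\tau^a)(1-\tau^b)(1-\tau^r)}+
\frac{1-\sum_{i=1}^5(\tau^{h-u_i}-\tau^{h+u_i})-\tau^{2h}}{(1-\tau^2)(1-\tau^a)(1-\tau^b)\prod(1-\tau^{d_i})}.
\end{equation}
The second summand is the series of a Pfaffian whose matrix has entries of degree $u_i+u_j$. In Block IV it is replaced by the series of a hypersurface of degree $3r$ in $\PP(2,3,r-2,r-1,r)$.

The last two columns are explained in Section \ref{formats}. There is one family for each listed $t$, and the new ones are in bold.

{\small
\begin{longtable}{|c|l|c|c|l|l|c|l|}
\caption{The 57 families}\label{table}\\
\hline
ID & weights & $A^3$ & $a,b$ & other points & $u_1,\dots,u_5$ & $\beta,\beta'$ & $t$\\
\hline
\endfirsthead
\hline
ID & weights & $A^3$ & $a,b$ & other points & $u_1,\dots,u_5$ & $\beta,\beta'$ & $t$\\
\hline
\endhead
\multicolumn{8}{|l|}{Block I}\\ \hline
40933&$1^5,2^2,3$&10/3&2,1&&$\frac12,\frac12,\frac12,\frac12,\frac32$&$\frac12,\frac32$&$-\frac32,\frac12$\\
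40672&$1^3,2^3,3^2$&5/3&2,1&$3$&0,1,1,1,2&1,1&$-1,1$\\
40663&$1^3,2^2,3,4,5$&7/5&4,1&&0,1,1,2,2&2,2&$-2,0$\\
40407&$1^2,2^3,3^3$&1&2,1&$3,3$&0,1,1,2,2&0,2&$0,2$\\
40371&$1^2,2^2,3^2,4,5$&11/15&4,1&$3$&0,1,1,2,3&1,3&$-1,1$\\
40360&$1^2,2,3,4,5,6,7$&3/7&6,1&&0,1,2,3,4&2,4&$-2,0$\\
39993&$1,2^2,3^3,4,5$&2/5&4,1&$3,3,3$&1,1,2,2,2&2,2&$-2,\mathbf0,2$\\
39934&$1,2,3,4^2,5^3$&1/5&4,1&$5_1,5_1$&1,2,2,3,3&1,3&$-1,\mathbf1,3$\\
39913&$1,2,3,4,5^2,6,7$&17/105&6,1&$3,5_1$&1,2,2,3,4&2,4&$-2,\mathbf0,2$\\
39898&$1,2,3,5,6,7,8,9$&1/9&8,1&$3,3$&1,2,3,4,5&3,5&$-3,\mathbf{-1},1$\\
39890&$1,2,5,7,8,9,10,11$&3/55&10,1&$5_2$&2,3,4,5,6&4,6&$-4,\mathbf{-2},\mathbf0,2$\\ \hline
\multicolumn{8}{|l|}{Block II}\\ \hline
39969&$1,2^2,3^2,4,5,7$&11/35&4,3&$5_2$&0,1,2,3,3&1,3&$-3,3$\\
39968&$1,2^2,3^2,5,8,11$&3/11&8,3&&0,1,2,3,5&3,5&$-5,1$\\
39906&$1,2,3,4,5,6,7^2$&1/7&4,3&$7_1$&1,2,3,3,4&1,3&$-1$\\
39660&$2^2,3,5^2,7,12,17$&1/17&12,5&&0,2,3,5,7&5,7&$-7,3$\\
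39605&$2,3^2,4,5,7,10,13$&2/39&10,3&$3,3$&1,2,3,4,6&4,6&$-4,2$\\
39578&$2,3,4,5^2,6,7^2$&1/21&4,3&$3,5_1,5_2$&1,2,3,4,5&1,3&$-1,5$\\
39557&$2,5^2,6,7,8,9,11$&1/55&6,5&$5_2,5_2$&2,3,4,5,6&2,4&$-4,6$\\ \hline
\multicolumn{8}{|l|}{Block III}\\ \hline
40671&$1^3,2^3,3,5$&8/5&2,3&&0,1,1,1,2&1,2&$-1$\\
40400&$1^2,2^3,3^2,5$&14/15&2,3&$3$&0,1,1,2,2&1,2&$-2$\\
40399&$1^2,2^3,3,5,7$&6/7&2,5&&0,1,1,2,3&2,3&$-3$\\
40370&$1^2,2^2,3^2,4,7$&5/7&4,3&&0,1,1,2,3&1,2&$-1$\\
39991&$1,2^2,3^3,4,7$&8/21&4,3&$3,3$&1,1,2,2,2&1,2&$-2$\\
39970&$1,2^2,3^2,4,5^2$&1/3&2,3&$3,5_1$&1,1,2,2,3&1,2&$-1$\\
39961&$1,2^2,3,4,5^2,7$&9/35&2,5&$5_1$&0,1,2,3,4&2,3&$-2$\\
39929&$1,2,3,4^2,5^2,9$&8/45&4,5&$5_1$&1,2,2,3,3&2,3&$-3$\\
39928&$1,2,3,4^2,5,9,13$&2/13&4,9&&0,1,3,4,5&4,5&$-5$\\
39912&$1,2,3,4,5^2,6,11$&5/33&6,5&$3$&1,2,2,3,4&2,3&$-2$\\
39678&$2^2,3^2,4,5^3$&2/15&2,3&$3,5_2,5_2$&1,2,2,3,3&1,2&$-1$\\
39676&$2^2,3^2,4,5^2,7$&13/105&2,5&$3,3,5_2$&1,2,2,3,3&2,3&$-3$\\
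39675&$2^2,3^2,4,5,7,9$&1/9&2,7&$3,3,3$&1,2,2,3,4&3,4&$-4$\\
39576&$2,3,4,5^2,6,7,9$&2/45&4,5&$3,3,5_2$&1,2,3,4,5&1,4&$-1$\\ \hline
\multicolumn{8}{|l|}{Block IV}\\ \hline
39607&$2,3^2,4,5^2,6,7$&1/15&4,1&$3,3,3,3,3$&\multicolumn{3}{c|}{Type II$_2$: one family}\\
39569&$2,3,5,6,7^2,8,9$&1/35&6,1&$3,3,3,5_2$&\multicolumn{3}{c|}{Type II$_2$: one family}\\ \hline
\end{longtable}}

\section{Background}\label{background}

Two Fano 3-folds lie in the same \emph{deformation family} if a chain of $\Q$-Gorenstein deformations with terminal Fano fibres joins them. We use the following existence result.

\begin{theorem}[{\cite[Theorem 1.1 and Table 1]{C}}]\label{campo}
For each series in Blocks I--III there is a Pfaffian 3-fold $Z\supset D=\PP(2,a,b)$ in Tom format, quasi-smooth except for ordinary nodes on $D$, whose unprojection is a quasi-smooth Fano 3-fold of index 2 with that series. For the 17 series with more than one value of $t$ in Table \ref{table}, there is also such a $Z$ in Jerry format, and the two Fano 3-folds are topologically distinct.
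\end{theorem}

Here \emph{Tom} means that the entries outside one row and column vanish on $D$, and \emph{Jerry} means that two rows and columns vanish on $D$.

Let $X$ be as in Theorem \ref{main}. Its Hilbert series determines its basket \cite{F}, so all its points have odd index. Sano \cite{Sa} proves that terminal Fano 3-folds have unobstructed deformations, and that those without $cAx/4$ points deform to ones with only quotient singularities. The divisor $A$ deforms, since it differs from a multiple of $K_X$ by a Cartier divisor and $H^2(\Oh_X)=0$. By vanishing, $R(X,A)$ deforms flatly and its generators lift. So every family to be counted has a member with quotient singularities and at most eight generators. Such a member is quasi-smooth, because $A$ generates the local class groups. By unobstructedness and the rigidity of quotient singularities, all quasi-smooth members of a family are homeomorphic.

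From now on $X$ is quasi-smooth and $R=R(X,A)$. This ring is Gorenstein with $\omega_R=R(-2)$. We often use the resulting \emph{self-duality}: if such a ring is finite over a polynomial ring $T$ whose weights add up to $\sigma$, its minimal resolution over $T$ has length $\dim T-4$ and is symmetric under $\Hom(-,T(2-\sigma))$.

Let $\pi\colon Y\to X$ be the blowup of $P$ with weights $\frac1r(2,a,b)$. Its exceptional divisor is $E=\Proj B$, where $B$ is a polynomial ring with weights $2,a,b$. The divisor $A_Y=\pi^*A-\frac1rE$ is integral, and $-K_Y\sim2A_Y$.

Expand $f\in R_n$ in orbifold coordinates at $P$. Its lowest weight is $n+r\nu(f)$ for an integer $\nu(f)$, and $\nu$ is a valuation. Put
\[
R'=R(Y,A_Y)=\{\nu\ge0\},\qquad Z=\Proj R'.
\]
The ring $R'$ contains all elements of degree less than $r$, and those of degree $r$ that vanish at $P$. Restriction to $E$ is a homomorphism $R'\to B$ with kernel $J=\{\nu\ge1\}$.

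\begin{lemma}\label{vanishing}
Suppose that $R'_+$ has finitely many zeros on $X$. Then $R'$ is normal and Gorenstein with $\omega_{R'}=R'(-2)$, and its Hilbert series is the second summand of \eqref{series}. Moreover, $R_n$ surjects onto the local sections of $nA$ at $P$ modulo those of weight at least $n$.
\end{lemma}
\begin{proof}
The divisor $A_Y$ is ample on $E$, and nonnegative on other curves by hypothesis. Also $A_Y^3=A^3-1/(2abr)>0$. So $-K_Y$ is nef and big, hence semiample. Kawamata--Viehweg vanishing and duality give $H^1(nA_Y)=H^2(nA_Y)=0$ for all $n$, so $R'$ is Gorenstein. The vanishing of $H^1$ also gives the surjectivity, and this gives the Hilbert series.
\end{proof}

In this situation $\hat Y=\Spec_Y\bigoplus_{n\in\Z}\Oh(nA_Y)$ is a smooth 4-fold containing $\hat E=\Spec B\setminus0$. It is a $\C^*$-equivariant crepant resolution of $\hat Z=\Spec R'\setminus0$. The fixed locus of $-1\in\C^*$ on $\hat Y$ is the cone over the line $L=\PP(2,a)\subset E$. We also write $L$ for the image of this line in $Z$.

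\section{Weights and projections}\label{projections}

\begin{proposition}\label{weights}
The ring $R$ has exactly eight minimal generators, of degrees $w_1,\dots,w_8$.
\end{proposition}
\begin{proof}
Let $e$ be the first positive degree in the Hilbert numerator for the listed weights. Thus $e=\min(h-u_5,r+d_1)$ in Blocks I--III, and $e=2r-2$ in Block IV.

\emph{Step 1. In each degree $n<e$, the ring has at least the listed number of generators.}
Otherwise take the least $n$ for which this fails, and let $k_1\le k_2\le\cdots$ be the degrees of the surplus generators below $n$. The true Hilbert numerator is congruent to $(1+\lambda\tau^n)\prod(1-\tau^{k_i})$ modulo $\tau^{n+1}$, with $\lambda>0$.

The first two relations of a domain form a regular sequence. With at most two surplus generators, $R$ would thus be a quotient of a complete intersection of degrees $k_i$ but larger than it in degree $n$. So there are at least three. Any two minimal generators are algebraically independent, as a binomial relation would contradict normality. Hence $k_1>w_3$. A positive coefficient in the numerator requires a syzygy, so $n\ge k_1+w_1>w_1+w_3$.

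In Block IV we have $w_6\le w_1+w_3$, which gives nine generators. In the other blocks some generator has degree divisible by $r\ge n$, so counting generators gives $n\le w_5$. The inequality $w_5>w_1+w_3$ holds only for \#40360, \#39961, \#39913, \#39912, \#39906, \#39898 and \#39890.

Each of these has a point $\frac1r(2,j,r-j)$ with $j>w_5$. This forces two generators of degree greater than $w_5$, so $n\le w_4$. Only \#39898 and \#39890 remain, with $k_1=k_2=w_3+1$. Then the first three generators satisfy two coprime relations, against the independence of any two of them.

\emph{Step 2.} It remains to treat the series with $w_8\ge e$. If $w_7<e$, the eighth generator has degree divisible by $r$, and the other seven vanish together only at $P$. By Lemma \ref{vanishing} an element of degree $r$ is nonzero at $P$, so the eighth generator has degree $r$.

For \#40672 six generators are known, and the two singular points need two generators of degree divisible by 3. The six vanish together only at these points. The proof of Lemma \ref{vanishing} applies to the blowup of both points, so $R_3$ separates them, and both generators have degree 3.

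In the remaining eleven cases $w_7=c:=\max(a,b)$ and the first six generators are known; for \#40933 we also use $\dim R_2=16>15$. The point $P$ requires a generator $s$ of degree divisible by $r$, and a further generator $x$ of degree $\equiv c\pmod r$. The basket shows that the $x$-coordinate point is not on $X$. So the first six generators have finitely many common zeros, and $\deg s=r$ as before.

Suppose $\deg x\ge c+r$. The ring $R$ is finite over the polynomial ring on the other seven generators, and $x$ is a minimal module generator. By self-duality, $\Tor_3$ is nonzero in some degree at most $\sum d_i-|a-b|$. From the table, this number is at most $e+2w_1$, with equality only for \#40371, \#40370 and \#40360. But $\Tor_1$ starts in degree at least $e$, so $\Tor_3$ starts in degree at least $e+2w_1$. In the three cases of equality $c=e$, and the single relation of degree $e$ is absent together with the generator of degree $c$. Both bounds are then strict. This is a contradiction.
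\end{proof}

For the rest of this section and the next we work in Blocks I--III. Choose coordinates $\xi,x_a,x_b,y_1,\dots,y_4,s$ of weights $2,a,b,d_1,\dots,d_4,r$ so that $P$ is the $s$-coordinate point and $\xi,x_a,x_b$ are orbifold coordinates there. After subtracting polynomials in $\xi,x_a,x_b$ from the $y_i$, we have $\nu(y_i)\ge1$.

Let $T=\C[\xi,x_a,x_b,y_1,\dots,y_4]$. Its variables have no common zero on $Y$. So Lemma \ref{vanishing} applies, $R'$ is finite over $T$, and $R'/J=B=T/I_D$, where $I_D=(y_1,\dots,y_4)$.

\begin{lemma}\label{generation}
The map $T\to R'$ is surjective, and $X$ is the Kustin--Miller unprojection of the plane $D=V(I_D)\subset Z$.
\end{lemma}
\begin{proof}
Let $V$ be the span of the seven variables. It injects into $R'_+/(R'_+)^2$ by Proposition \ref{weights}. If $\omega+\theta$ is a Koszul cycle with $\omega\in\bigwedge^3V$ and $\theta\in R'_+\otimes\bigwedge^3V$, then $\partial\omega$ vanishes in $V\otimes\bigwedge^2V$, so $\omega=0$. Thus $\Tor^T_3(R',\C)\to\Tor^T_3(\C,\C)$ is zero. Since $\Tor^T_3(B,\C)$ injects into $\Tor_3^T(\C,\C)$, the map $\Tor^T_3(R',\C)\to\Tor^T_3(B,\C)$ is zero too. So the third component $\psi_3$ of the comparison map, from the minimal resolution of $R'$ to the Koszul resolution of $B$, has entries in $T_+$.

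Up to a twist, the sequence $0\to\Ext^3_T(R',T)\to\Ext^3_T(J,T)\to\Ext_T^4(B,T)\to0$ is
\[
0\to R'\to\Hom_{R'}(J,R')\to B(-r)\to0,
\]
and $s$ maps to a generator of $B(-r)$. The dual of the mapping cone provides a lift $s'$ of this generator such that each $y_is'$ is a combination of the module generators of $R'$, with entries of $\psi_3$ as coefficients. As $s-s'\in R'$, we get $y_is\in T_+R'$.

Suppose that $f\in R'$ has least degree outside the image of $T$. Write $f=f_0+sf_1$ with $f_0\in T$ and $f_1\in R$. Then $\nu(f_1)\ge1$. By minimality $f_1$ lies in the image of $T$, hence in that of $I_D$. So $f-f_0\in T_+R'$, and in this degree $T_+R'$ lies in the image of $T$. This contradiction proves surjectivity.

The unprojection ring $R'[s]/(sy_i-g_i)$ of \cite{KuM,PR} surjects onto $R$ and has the same Hilbert series.
\end{proof}

In particular $Z\setminus D$ is an open subset of $X$, and the fibres of $\hat Y\to\hat Z$ have dimension at most one. Let $P_a,P_b\in D$ be the coordinate points of $x_a,x_b$.

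\begin{lemma}\label{local}
\begin{enumerate}
\item The cone $\hat Z$ has only hypersurface singularities.
\item The 3-fold $Z$ is quasi-smooth along $L$.
\item Let $b\ge3$. Then $-r$ and the degrees of three forms generating the ideal of $Z$ at $P_b$ are congruent modulo $b$ to $d_1,\dots,d_4$ in some order.
\end{enumerate}
\end{lemma}
\begin{proof}
A slice of $\hat Z$ transverse to an orbit is a Gorenstein 3-fold with a crepant resolution whose fibres have dimension at most one. No crepant divisor lies over a point, so the slice is cDV \cite[\S5.3]{KM}. This proves (1).

Let $q\in D$ be a point where $Z$ is not quasi-smooth. After eliminating two of the $y_i$, we can write $Z$ locally as $y'G''=y''G'$, with $G',G''$ vanishing at $q$. Above this neighbourhood $X$ is given by
\begin{equation}\label{model}
\sigma y'=G',\qquad \sigma y''=G''.
\end{equation}
All terms can be chosen semi-invariant under the stabiliser of $q$, with $\sigma$ of weight $r$. The point $q'\in X$ above $q$ with $\sigma=0$ is fixed by this stabiliser. As $X$ has no point of even index, (2) follows.

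For (3) we compute weights modulo $b$; note that $a\equiv r$. If $Z$ is quasi-smooth at $P_b$, three of the $y_i$ are eliminated. The fourth is a local equation of $D$, so its product with $s$ is a unit, and it has weight $-r$.

Otherwise let $\delta',\delta''$ be the weights of $y',y''$. The hypersurface equation has weight $\delta'+\delta''+r$, so it suffices to show that $\delta'$ or $\delta''$ is $-r$. As $X$ is quasi-smooth at $q'$, the differentials of $G',G''$ are independent. Hence $\delta'+r$ and $\delta''+r$ match two of the four weights $\delta',\delta'',2,r$. The other two, together with the weight $r$ of $\sigma$, are the weights of $X$ at $q'$.

If they match $2$ and $r$, then $X$ has a weight $0$ at $q'$, which is impossible. So we may assume $\delta'+r\equiv\delta''$. Then $\delta''+r\not\equiv\delta'$, since $2r\not\equiv0$. If $\delta''+r\equiv r$, then $\delta'\equiv-r$. If $\delta''+r\equiv2$, then $q'$ has type $\frac1b(\delta',r,r)$, and terminality again gives $\delta'\equiv-r$.
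\end{proof}

\begin{lemma}\label{five}
The ideal of $Z$ is generated by the Pfaffians of a skew $5\times5$ matrix $M$ with $\deg M_{ij}=u_i+u_j$. This matrix has rank $2$ at every point of $D$.
\end{lemma}
\begin{proof}
By \cite{BE} the minimal resolution of $R'$ is given by a skew matrix $M$ of odd size. It has corank 1 off $Z$, and corank 3 on $Z$ by Lemma \ref{local}(1). By \eqref{series}, its row weights are $u_1,\dots,u_5$ together with some pairs $\gamma,-\gamma$, where $\gamma\ge0$. Suppose there is such a pair, and take $\gamma$ largest.

The row of weight $-\gamma$ is a syzygy of degree $h-\gamma$ among the Pfaffians of degree $h-u_i$ with $u_i>\gamma$. A syzygy between two of them has degree at least $2h-u_4-u_5>h$. So at least three occur, and $\gamma\le u_3-1$.

Let $n$ be the largest weight of $T$, and let $\Theta$ be the stratum where only the variables of weight $n$ are nonzero. Entries of degree less than $n$ vanish on $\Theta$.

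For \#40407, \#40400, \#39961, \#39934, \#39929, \#39678 and \#39676, the stratum $\Theta$ is a line, and is not contained in $Z$ because $X$ has isolated singularities. For \#39578, \#39576 and \#39557 it is a point, and the basket shows that it is not on $Z$. In these ten cases $u_1+u_5<n$. So the rows of weights $u_1$ and $-\gamma$ vanish on $\Theta$, which forces $\Theta\subset Z$.

In all other cases the table gives $\max(u_2,u_3-1)+u_3+u_4+u_5<2n$. So every $4\times4$ Pfaffian vanishes on $\Theta$, and $M$ has corank at least 5 there. Both conclusions are false.
\end{proof}

\section{Tom, Jerry and intermediate formats}\label{formats}

Call an entry of $M$ \emph{linear} if it can be taken as the coordinate $x_a$ or $x_b$. Given a linear entry $x$, let $\xi,x'$ be the other two coordinates of $D$. Reorder the rows so that $M_{45}=x$ and the row weights are $\alpha_1\le\alpha_2\le\alpha_3$ and $\beta\le\beta'$. Write
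\begin{equation}\label{matrix}
M=\begin{pmatrix}f_3&-f_2&n_1&n'_1\\&f_1&n_2&n_2'\\&&n_3&n_3'\\&&&x\end{pmatrix}.
\end{equation}
In vector notation the equations of $Z$ are
\begin{equation}\label{equations}
F:=\ff\cdot\nn=0,\qquad F':=\ff\cdot\nn'=0,\qquad x\ff=\nn\times\nn'.
\end{equation}

\begin{lemma}\label{normal}
After row and column operations,
\begin{equation}\label{format}
\nn=v\pp+\mm,\qquad\nn'=v'\pp+\mm',
\end{equation}
where $\ff,\mm,\mm'$ have entries in $I_D$, and $p_i,v,v'\in\C[\xi,x']$ have degrees $\alpha_i-t$, $\beta+t$, $\beta'+t$ for some $t$. Neither $\pp$ nor $(v,v')$ has a zero on the line $\Lambda=\Proj\C[\xi,x']$.
\end{lemma}
\begin{proof}
Work modulo $I_D$. Use the last two rows and columns to remove $x$ from $\nn$ and $\nn'$. Both sides of $x\ff=\nn\times\nn'$ must then vanish. So the matrix $(\nn,\nn')$ has rank one over the factorial ring $\C[\xi,x']$, and factors as stated. It has no zero on $\Lambda$, because $M$ has rank 2 along $D\cap\{x=0\}$.
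\end{proof}

We call \eqref{format} \emph{format $t$}. Applied to a Tom matrix, the proof gives $v=0$ or $v'=0$, so the other is constant. Applied to a Jerry matrix, it gives two zero entries in $\pp$, so the third is constant. We call the format \emph{intermediate} if none of $p_i,v,v'$ has degree zero.

For fixed $\beta,\beta',t$, the matrices \eqref{format} form an irreducible family. Where the Pfaffians have codimension 3, the unprojection rings have the same Hilbert series and vary flatly. Being a quasi-smooth Fano 3-fold is an open condition. Hence \emph{each format gives at most one deformation family}, and it gives none if its general member is not quasi-smooth.

\begin{proposition}\label{list}
The matrix $M$ is in one of the formats of Table \ref{table}.
\end{proposition}
\begin{proof}
If $M_{ij}(P_b)\ne0$, then $b$ divides $u_i+u_j$, and the Pfaffians of degrees $h-u_k$ with $k\ne i,j$ generate the ideal of $Z$ at $P_b$. Lemma \ref{local}(3) is thus a test on the pair $(u_i,u_j)$ modulo $b$.

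\emph{Block III.} Some entry is nonzero at $P_b$. Apart from the listed pair $\beta,\beta'$, the pairs with sum divisible by $b$ are $(0,3)$ for \#40370, $(1,4)$ for \#39961 and \#39912, $(3,3)$ for \#39678, and $(2,3)$ for \#39576. All five fail the test. So $x=x_b$ is a linear entry in the listed position.

Both $\xi$ and $x'$ have even weight, and $\beta+\beta'$ is odd. So one of $v,v'$ vanishes and the other is constant, that is, $t=-\beta$ or $t=-\beta'$. The $p_i$ have positive degree and no common zero, so two of them have even degree. This fixes the parity of $t$, and gives the listed value.

\emph{Blocks I and II.} We first find a linear entry $x=x_a$. If $a=2$, the entries have no common zero on $L$ and at most one has degree 4, so an entry of degree 2 is linear.

If $a>2$, some entry is nonzero at $P_a$. It has degree $a$, except possibly for \#39578, where in the order of the table it could be $M_{35}$, of degree 8. Suppose that this is the only nonzero entry at $P_a$. The Pfaffian $M_{12}M_{35}-M_{13}M_{25}+M_{15}M_{23}$ lies in $I_D$, and its linear part at $P_a$ is a nonzero multiple of $M_{12}\in\C x_b$. So this linear part vanishes, against Lemma \ref{local}(2).

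Thus $\beta+\beta'=a$. At the point $x'=0$ of $\Lambda$, one of $v,v'$ and one of the $p_i$ are nonzero, so they have even nonnegative degree. For \#40933 this gives the two listed values. In the other cases $\beta\equiv\beta'\pmod 2$, and we get
\begin{equation}\label{range}
t\equiv\beta\pmod2,\qquad -\beta'\le t\le\alpha_i\quad\text{for some }\alpha_i\equiv\beta\pmod 2.
\end{equation}
The unlisted pairs with sum $a$ are $(0,2)$ for \#40672, $(1,1)$ for \#40407 and $(2,2)$ for \#39934. For these no such $\alpha_i$ exists.

In Block II one of $v,v'$ is nonzero at $P_b$, so $t\equiv-\beta$ or $t\equiv-\beta'\pmod b$. The rows of a nonzero entry at $P_b$ have weights $\pm t$ modulo $b$. The test excludes $t\equiv-\beta$ for \#39969, \#39968, \#39660 and \#39557. It excludes $t\equiv-\beta'$ for \#39906 and \#39605. For \#39578, $t\equiv-\beta'$ is impossible because only one $u_i$ is divisible by 3. So $t$ is determined modulo $2b$, and \eqref{range} leaves the listed values.

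In Block I, \eqref{range} leaves the listed values and, in the seven rows with $\beta'=\beta+2$, the value $t=-\beta'$. We show that the general $Z$ in this last format is not quasi-smooth off $D$.

Here $v=0$, so $F\in I_D^2$. In all seven rows
\[
\deg F=d_1+d_4=2d_2<d_2+d_3,\qquad \deg f_1=d_3.
\]
For general $M$ we can therefore choose the $y_i$ so that $F=y_1y_4+y_2^2$ and $f_1=y_3$. Where $y_3\ne0$, the ideal of $Z$ is generated by $F$, $F'$ and $xf_1-(\nn\times\nn')_1$. On the 3-space $y_1=y_2=y_4=0$, both $F$ and $dF$ vanish, and the other two equations have the form $y_3G$ and $y_3G'$. On $D$, the form $G$ is a nonzero element of $\C[\xi,x']$, and $G'\in x+\C[\xi,x']$. So the locus $G=G'=0$, which has positive dimension, meets $D$ in a finite set. At its other points $Z$ is not quasi-smooth.
\end{proof}

\section{Intermediate families}\label{new}

The six bold formats are intermediate and have $b=1$; we write $x_1$ for $x'$. Take $f_1,f_2,f_3$ and a fourth variable $y_0$ as the generators of $I_D$. Choose $\pp,v,v'$ general, and $\mm,\mm'$ general without the variable $x$. The degrees are as follows.
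\[
\begin{array}{cc|cccccc}
&&\ff&y_0&\nn&\nn'&\pp&v,v'\\\hline
\text{(i)}&\#39993&3,3,2&3&3,3,4&3,3,4&1,1,2&2,2\\
\text{(ii)}&\#39934&5,5,4&3&3,3,4&5,5,6&1,1,2&2,4\\
\text{(iii)}&\#39913&5,4,3&5&3,4,5&5,6,7&1,2,3&2,4\\
\text{(iv)}&\#39898&6,5,3&7&4,5,7&6,7,9&2,3,5&2,4\\
\text{(v)}&\#39890&8,7,5&9&6,7,9&8,9,11&4,5,7&2,4\\
\text{(vi)}&\#39890&8,7,5&9&6,7,9&8,9,11&2,3,5&4,6
\end{array}
\]
We omit general nonzero coefficients from the formulas below.

\begin{proposition}\label{existence}
In each case $Z$ is quasi-smooth except for ordinary nodes on $D\setminus L$. The unprojection $X$ of $D$ is a quasi-smooth Fano 3-fold with $-K_X\sim2A$ and the listed Hilbert series.
\end{proposition}
\begin{proof}
\emph{The locus $\ff\ne0$.} Here we can eliminate $x$, and $Z$ becomes $W=\{F=F'=0,\ \ff\ne0\}$. The forms $F,F'$ are independent general elements of their degrees in the ideal $(\pp\cdot\ff)+(f_1,f_2,f_3)I_D$. In case (i) these systems have no base points with $\ff\ne0$, and Bertini applies.

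In the other cases suppose first that $(x_1,\xi)\ne0$. The system of $F'$ contains a nonvanishing multiple of each $f_i^2$, so it is free. The base points of $F$ satisfy $\pp\cdot\ff=0$, together with $f_3=y_0=0$ in (ii) and $f_2=f_3=0$ in (iii)--(vi).

In (iv)--(vi) we have $F'=f_1^2\ne0$ at such points. In (ii) and (iii), the base points on $W$ have $x_1=0$. On the coordinate stratum so obtained, $F$ vanishes and $F'$ is a nondegenerate quadratic form in the two variables of weight 5. At its zeros with $\ff\ne0$ we have $\partial F/\partial x_1\ne0$. So $dF$ and $dF'$ are independent.

On $x_1=\xi=0$, writing $z_j$ for a variable of weight $j$, the equations are
\[
\begin{array}{lll}
\text{(ii), (iii):}& z_4^2+z_3z_5,& Q(z_5,z_5')+z_3^2z_4,\\
\text{(iv):}& z_5^2+z_3z_7,& Q(z_3^2,z_6)+z_5z_7,\\
\text{(v), (vi):}& z_7^2+z_5z_9,& z_8^2+z_7z_9,
\end{array}
\]
with $Q$ a general quadratic form. These curves are quasi-smooth, except for the last one at the $z_5$-point. There the monomial $x_1z_5^3$ of $F'$ makes $W$ quasi-smooth.

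In all cases, the stratum of even weights is a line with coordinates $\xi$ and one $f_i$, and $F,F'$ have no common zero on it with $f_i\neq0$. So $W$ has finitely many orbifold points, all on $x_1=\xi=0$, and $\xi$ is a local coordinate at each. Since $\omega_W=\Oh(-2)$, they have type $\frac1n(2,j,-j)$ and are terminal.

\emph{The locus $\ff=0$, $y_0\ne0$.} By \eqref{equations}, it suffices to show that on the open set $y_0\ne0$ of the plane with coordinates $x_1,\xi,y_0$, the minors of $(\nn,\nn')$ define finitely many reduced points, all with $x_1\neq0$. Indeed the minors then give two independent differentials along the plane, and $F$ or $F'$ gives a third.

On $x_1=0$ one minor equals $y_0^2$, except in (ii). There one minor is $\xi y_0^2$ and another is $y_0^3$ modulo $\xi$. So there are no zeros with $x_1=0$.

Let $x_1\ne0$. In (i) and (ii) all six entries vary freely at each point. In (iii), $\nn$ is nowhere zero and $\nn'$ varies freely. So Bertini applies to these cases. In (iv)--(vi) we have $\mm=(0,0,y_0)$ and $\mm'=(0,y_0,qy_0)$ on the plane, with $\deg q=2$. The minors divided by $y_0$ are
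\[
vp_1,\qquad (vq-v')p_1,\qquad (vq-v')p_2-vp_3-y_0.
\]
They define reduced points, because $v,v'$ are coprime and $p_1$ has simple zeros.

\emph{The plane $D$.} At $P_a$ the equations $x\ff=\nn\times\nn'$ eliminate $\ff$. Over a point of $\Lambda=\PP(1,2)$, the parts of \eqref{equations} that are linear in $\ff,y_0$ are equivalent to
\[
\pp\cdot\ff=0,\qquad x\ff=K\ff+\kappa y_0,
\]
where $K\ff+\kappa y_0$ is the linear part of $\pp\times(v\mm'-v'\mm)$. Here $K$ is an endomorphism of the 2-dimensional space $\pp^\perp$, and $\kappa\in\pp^\perp$. Put $\delta=\kappa\wedge K\kappa$. Where $\delta\ne0$ these equations have rank 3 for every $x$.

At a simple zero of $\delta$ we have $\kappa\ne0$. Take $\kappa$ as the first vector of a basis of $\pp^\perp$, with coordinates $f',f''$, and eliminate $y_0$. The remaining equation is $(x-K_{22})f''=\delta f'$ modulo $(f',f'')^2$. This defines one ordinary node. As $x-K_{22}$ and $\delta$ are local coordinates on $D$, the model \eqref{model} is smooth. So we must show that $\delta$ has simple zeros, and none at $x_1=0$.

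Where $x_1vp_1\ne0$, varying $\mm'$ makes $(K,\kappa)$ arbitrary. This is because $\deg n_i'\ge\deg f_j$ for all $i,j$, and $\deg n_2',\deg n_3'\ge\deg y_0$. By Bertini the zeros of $\delta$ there are simple. At the finitely many other points the general $\delta$ is nonzero, as follows.
\begin{itemize}
\item At $x_1=0$ only one $p_i$ is nonzero. The other two $f_j$, the corresponding $n_j'$, and $y_0$ have odd degree. Using powers of $\xi$, we see that $(K,\kappa)$ is again arbitrary.
\item If $p_1=0$ and $x_1\ne0$, then $K$ is arbitrary and $\kappa\ne0$.
\item If $v=0$, we vary $\mm$. In (i), $(K,\kappa)$ is arbitrary. In (ii), $\kappa$ is arbitrary and $K\ff=f_3\,\pp\times\mathbf e_3$ is not scalar. In (iii)--(vi), $\kappa=\pp\times\mathbf e_3$, and the term $f_2$ of $m_2$ adds to $K\kappa$ an arbitrary multiple of $p_1\,\pp\times\mathbf e_2$. This vector is independent of $\kappa$, as $p_1\ne0$.
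\end{itemize}

Finally, the equations $sy_i=g_i$ show that the $s$-point of $X$ has type $\frac1r(2,a,1)$. The remaining points of $X$ lie in $Z\setminus D$ or over the nodes. So $X$ is quasi-smooth and terminal. By \cite{KuM,PR} its ring is Gorenstein, with canonical module $R(-2)$ and Hilbert series \eqref{series}.
\end{proof}

\begin{proposition}\label{prime}
These 3-folds have $\Cl X=\Z A$.
\end{proposition}
\begin{proof}
The complement of $W$ in $X$ has codimension at least 2. Let $V$ be the 4-fold $F=0$. It is quasi-smooth outside a finite set. In (i) this follows from Bertini, which confines the singularities to $\ff=\nn=0$. In the other cases a change of coordinates turns $F$ into $y_0\ell+g^2+v(qg'+q'g)$, where $\ell,g,g'$ are coordinates and $q,q',v\in\C[x_1,\xi]$ are pairwise coprime with simple zeros; the claim follows by differentiating. The coordinate ring of $V$ is therefore factorial \cite[XI, 3.14]{SGA}, so $\Cl V=\Z A$.

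The system of $F'$ has finitely many base points on $V\cap\{\ff\ne0\}$. Let $\psi$ be the map it defines. On $x_1f_3\ne0$, with $x_1=1$, it determines $\xi$, $f_1/f_3$, $f_2/f_3$ and $y_0/f_3$. So its fibres there have dimension at most one. It is generically finite on $V$, because $F$ is not homogeneous in $\ff,y_0$.

The divisors $x_1=0$ and $f_3=0$ of $V$ are irreducible. On the first, the sections $f_i^2\xi^{k_i}$ have two independent ratios. On the second, $\psi$ determines $\xi$ and $f_2/f_1$, which are independent. So every prime divisor of $V$ has image of dimension at least 2, and by Bertini it meets the general $W$ in a prime divisor.

By \cite[Theorem 1]{RS}, a general member of an ample base point free system on a normal projective 4-fold has the same class group as the 4-fold. Apply this to the Stein factorisation of a resolution of $\psi$. It shares a dense open set $U$ with $V$, so $\Cl U\to\Cl(W\cap U)$ is onto. The prime divisors of $W$ outside $U$ are restrictions of divisors of $V$, by the previous paragraph. Hence $\Cl V\to\Cl W=\Cl X$ is onto.
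\end{proof}

\section{Proof of Main Theorem: Type I unprojections}\label{typeI}

By Sections \ref{background}--\ref{formats}, each series in Blocks I--III has at most one family for each listed $t$. For the 27 series with one or two values, Theorem \ref{campo} shows that the bound is attained.

For the other five series, the Tom and Jerry families of Theorem \ref{campo} have the least and the greatest listed $t$, by the remark after Lemma \ref{normal}. Proposition \ref{existence} realises the values in between. We separate these families by their Euler numbers, as in \cite{BKR}.

Let $N$ be the number of nodes of $Z$. They lie in $x_1\ne0$, so adding multiples of powers of $x_1$ to the entries of $M$ smooths them. Let $Z_{\rm gen}$ be the general Pfaffian, which is independent of $t$. Then
\[
\chi_{\rm top}(X)=\chi_{\rm top}(Y)-2=\chi_{\rm top}(Z_{\rm gen})+2N-2.
\]

The conormal bundle $\mathcal N$ of $Z$ along $D$ is the quotient of $\bigoplus\Oh_D(u_i-h)$ by the image $\mathcal G$ of $M$. By \eqref{format}, $M|_D$ factors through the skew $3\times3$ matrix with entries $v,v',x$, which have no common zero. So there is an exact sequence
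\[
0\to\Oh(-t-\beta-\beta')\to\Oh(-t)\oplus\Oh(-\beta)\oplus\Oh(-\beta')\to\mathcal G(h)\to0,
\]
and $c_2(\mathcal G(h))=(ta+\beta\beta')/(2a)$ on $\PP(2,a,1)$. The nodes are the degeneracy locus of $\mathcal N\to\bigoplus\Oh_D(-d_i)$. By the Porteous formula, $N-c_2(\mathcal G(h))$ depends only on the series, and therefore so does $N-t/2$. Different values of $t$ thus give different Euler numbers, hence different families.

It remains to see that the Fano index of the new families is exactly 2. If $-K_X\sim qA'$ and $r_X$ is the Gorenstein index, then $r_XA'^3\in\Z$ \cite[Lemma 1.2]{Su}. So $q^3$ divides $8r_XA^3$. For these five series, and for those of Block IV, we have $r_XA^3\in\{1,3,6,17\}$. Hence $q\le2$.

This gives exactly 55 families in Blocks I--III.

\section{Proof of Main Theorem: Type II$_2$ unprojections}

Now $r=5$ or $r=7$. By Proposition \ref{weights} there are coordinates
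\[
\xi,z,z',y,v,s,s_1,s_2\quad\text{of weights}\quad 2,\,3,\,r-2,\,r-1,\,r,\,r,\,r+1,\,r+2,
\]
with $P$ the $s$-point. The Hilbert numerator is $1-\tau^{2r-2}-\tau^{2r-1}-2\tau^{2r}-\dots+\tau^{6r+3}$. In this section $T=\C[\xi,z,z',y,v]$. It maps to $R'$, and we denote the composite $T\to R'\to B$ by $\varphi$.

\subsection{The projection}

\begin{lemma}\label{hypersurface}
We have $R'=T/(F)$ with $\deg F=3r$. We can write $B=\C[\xi,x,y]$ with $\deg x=1$, $\varphi(\xi)=\xi$ and $\varphi(y)=y$, and we can choose $z$ so that $x^3$ appears in $\varphi(z)$.
\end{lemma}
\begin{proof}
We first show that the ideal of $X$ is generated in degrees less than $3r+3$. By self-duality, this says that there is no minimal second syzygy of degree at most $3r$.

The coefficients of a minimal first or second syzygy of degree at most $3r$ generate an ideal that needs at least three generators. Otherwise, after a change of basis, the syzygy reads $cg+c'g'=0$ with $c,c'$ coprime, and $c'$ divides $g$. Minimality allows this only for a Koszul relation between two equations, which has degree at least $4r-3>3r$.

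For $r=7$, three generators require a coefficient of degree at least 5. So first syzygies have degree at least 17, and second syzygies have degree at least 22. For $r=5$, first syzygies have degree at least 12. In degree 12 the coefficient of the equation of degree 8 must involve $y$, so there is at most one such syzygy. The coefficients of a second syzygy of degree at most 15 are then multiples of $\xi$, except for one. This is impossible, and the claim follows.

The coordinate points of $s_1$ and $s_2$ are not on $X$. So there are equations congruent to $s_1^2+\lambda ss_2$ and $s_2^2$ modulo $T_+$. In particular $T_+$ vanishes only at $P$, and Lemma \ref{vanishing} applies.

Let $\bar s_j\in B$ be the part of weight $j$ in the expansion of $s_j$ at $P$. The ring $B$ is generated by $\varphi(T)$, $\bar s_1$ and $\bar s_2$. The two equations are at most quadratic in $s,s_1,s_2$. Their lowest parts give $\bar s_1^2\in(\bar s_2)$ and $\bar s_2^2=0$ in $B/T_+B$, so $B$ is finite over $T$.

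Put $x=\bar s_1$. It spans $B_1$, so it divides $\varphi(z)$, $\varphi(z')$ and $\varphi(v)$. By finiteness, $\varphi(\xi),x,\varphi(y)$ are coordinates on $B$. Then $B/T_+B=\C[x]/(x^j)$ with $j\ge3$ odd, and $x^4=0$ gives $j=3$.

Now $T_+$ has no zero on $Y$, so $R'$ is finite over $T$. In degrees below $2r-2$ the map $T\to R'$ is injective, hence bijective by the Hilbert series. So all relations of the module $R'$, and all its generators other than 1, have degree at least $2r-2$. By self-duality such a generator gives a relation of degree at most $r+2<2r-2$. Therefore $R'$ is cyclic.
\end{proof}

\begin{lemma}\label{coprime}
The forms $\varphi(z)/x$, $\varphi(z')/x$, $\varphi(v)/x$ have no common zero on $E$.
\end{lemma}
\begin{proof}
Suppose they vanish at $(\xi_0,x_0,y_0)$; then $(\xi_0,y_0)\ne0$. Let $q\in\hat Z$ be the image of $(\xi_0,0,y_0)$. The fibre of $\hat E$ over $q$ is $\Spec\C[x]/(x^3-x_0^2x)$, of length 3.

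Let $C$ be the scheme-theoretic fibre of $\hat Y$ over $q$. The divisor $\hat E$ is relatively ample and finite over $\hat Z$, so all fibres of $\hat Y\to\hat Z$ have dimension at most one. As $\hat Z$ has rational singularities, it follows that $H^0(\Oh_C)=\C$ and $H^1(\Oh_C)=0$. So $C$ is a curve without embedded points, its reduced components are copies of $\PP^1$, and $\hat E\cdot C=3$.

The involution $-1\in\C^*$ preserves $C$ and $\hat E$. As $\hat E\cdot C$ is odd, it preserves a component, on which it has at least two fixed points. But its fixed locus is the cone over $L$, which meets $C$ in one point.
\end{proof}

\subsection{The parameter space}

Let $\Phi$ be the space of graded maps $\varphi\colon T\to\C[\xi,x,y]$ with the properties in Lemmas \ref{hypersurface} and \ref{coprime}. It is open in an affine space. It contains the map $\varphi_0$ which sends $(z,z',v)$ to
\[
(x^3,\ x\xi,\ xy+x^5)\quad(r=5),\qquad\qquad (x^3,\ x\xi^2+x^5,\ xy)\quad(r=7).
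\]
This defines an immersion of $\hat E$. Let $\epsilon$ be a primitive cube root of unity. For $x\neq0$, the points $(\xi,x,y)$ and $(\xi,\epsilon x,y)$ are identified exactly when
\[
\xi=y+(1+\epsilon)x^4=0\quad(r=5),\qquad\qquad y=\xi^2+(1+\epsilon)x^4=0\quad(r=7).
\]
These schemes are reduced. So the image $D$ of $E$ has one, respectively two, transverse double points. They have trivial stabiliser.

\begin{lemma}\label{constant}
For every $\varphi\in\Phi$, the module $Q=B/\varphi(T)$ has Krull dimension at most one. Moreover $\dim Q_{3r}$ equals $1$ if $r=5$, and $2$ if $r=7$.
\end{lemma}
\begin{proof}
The double points of $\varphi_0$ persist for nearby $\varphi$, and $B_{3r}$ separates their preimages. This gives the lower bound on $\dim Q_{3r}$ for general $\varphi$, and hence for all $\varphi$. For the upper bounds we change coordinates and omit $\varphi$ from the notation.

If $r=5$, we can assume that $z=x^3$, $z'=x\xi$ and $v=xy+\lambda x^5$. Use the lexicographic order with $y>x>\xi$. The monomial $x^i\xi^jy^k$ is the leading monomial of an element of $\varphi(T)$ whenever the remainder of $i$ modulo 3 is at most $j+k$. The number of other monomials in each degree is bounded. In degree 15 the only one is $x^{11}y$.

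If $r=7$, we can assume that $z=x^3+\lambda x\xi$ and $z'=x\xi^2+\mu x^2z$. For $\mu=0$ the same argument applies with $\lfloor j/2\rfloor+k$ in place of $j+k$. In degree 21 it leaves $x^{19}\xi$ and $x^{17}\xi^2$.

Let $\mu\ne0$. By adding multiples of $z^2,\xi^3$ to $y$, and of $\xi z',\xi^2z$ to $v$, we arrange that $v=xy$. Over $\C[\xi,z,y]$ the module $Q$ is generated by $x$ and $x^2$. The elements $v$, $v^2$ and $yz'-\xi^2v$ show that $yx$, $y^2x^2$ and $yzx^2$ vanish in $Q$. So $Q$ is supported on $y=0$, and all terms involving $y$ vanish in degree 21.

In the basis $x,x^2$, the elements $z'$ and $z'^2$ give the relations
\[
(\xi^2,\ \mu z),\qquad(\mu^2z^3-2\lambda\mu z\xi^3,\ \xi^4-\lambda\mu^2z^2\xi).
\]
They are independent over $\C[\xi,z]$. So $Q$ has dimension at most one, and $\dim Q_{21}\le 7-3-2=2$.
\end{proof}

Thus the pairs $(\varphi,F)$ with $F\in T_{3r}$ and $\varphi(F)=0$ form a vector bundle $\mathcal P$ over $\Phi$. In particular $\mathcal P$ is irreducible.

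\subsection{Existence}

\begin{proposition}\label{existII}
The general point of $\mathcal P$ comes from a quasi-smooth codimension 4 Fano 3-fold with the listed Hilbert series.
\end{proposition}
\begin{proof}
We first show that $Z=\{F=0\}$ is quasi-smooth except for ordinary nodes on $D\setminus L$, and terminal off $D$. These conditions are open, so we may take $\varphi=\varphi_0$.

In the cubic extension $T[x]/(x^3-z)$ put $U=z'-\varphi_0(z')$ and $V=v-\varphi_0(v)$. Let $F$ be a general combination of the norms $\Nm(V+qU)$ with $q\in\langle\xi,x^2\rangle$, the forms in $\Nm(U)T_6$, and
\[
G=\xi^3(\xi^2v-\xi yz'-zz'^2)\quad(r=5),\qquad G=\xi^2(y^2z'-\xi^2yv-zv^2)\quad(r=7).
\]
All of these vanish on $D$.

Where $(\xi,z)\ne0$, the norms have no common zero off $D$. On $\xi=z=0$ the form $F$ is $v^3+z'^5$ or $v^3+z'^3y$, which is quasi-smooth off $L$. So $Z$ and its section $\xi=0$ are quasi-smooth off $D$. The orbifold points off $D$ are finite in number and have $\xi$ as a local coordinate, so they are terminal.

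On $D\setminus L$ we have $z\ne0$, and the cubic extension is \'etale. So the norms generate the conormal bundle of $D$ away from the double points, and Bertini gives only ordinary nodes there. At a double point, the quadratic parts $(V_1+q_1U_1)(V_2+q_2U_2)$ of the norms span a space containing a form of rank 4. This is again an ordinary node.

Along $L$, the norms contribute to the linear part of $F$ the product of $z$ with a general cubic form in $y$ and $\xi^{(r-1)/2}$. At the zeros of this form, $G$ contributes a nonzero multiple of $v$. So $Z$ is quasi-smooth along $L$.

Let $Y\to Z$ be the small resolution of the nodes on which the strict transform $E$ of $D$ is relatively ample. At a double point the two branches meet only in a point, so they have the same local divisor class, and they are separated on $Y$. Hence $E=\Proj B$. Let $A_Y$ be the pullback of $\Oh(1)$. By adjunction $E|_E=\Oh(-r)$. So $A=A_Y+\frac1rE$ is nef, and is zero exactly on the curves in $E$.

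Put $R=\bigoplus H^0(Y,\lfloor nA\rfloor)$. For $1\le k\le n/r$, the divisor $nA_Y+(k-1)E-K_Y$ is nef and big. By vanishing, the filtration of $R$ by pole order along $E$ has graded pieces $T/(F)$ and $B(-kr)$ for $k\ge1$. So $R$ has the listed Hilbert series. It is generated over $T$ by lifts $s,s_1,s_2$ of $1,x,x^2\in B(-r)$.

The morphism $Y\to X=\Proj R$ contracts $E$ to the $s$-point and is an isomorphism elsewhere. Lifting relations from the graded pieces gives equations whose linear parts at that point are $z'$, $v$, $s_2$ and $z$. They come from the expressions of $\varphi_0(z')$ and $\varphi_0(v)$ in the basis $1,x,x^2$, and from $ss_2-s_1^2$ and $s^2z-s_1s_2$. So this point has type $\frac1r(2,r-1,1)$, and $X$ is as required. Its index is 2 by Section \ref{typeI}.
\end{proof}

\subsection{Uniqueness}

Let $X$ be any quasi-smooth 3-fold in Block IV, with associated point $(\varphi,F)\in\mathcal P$. Put $H=\Hom_{R'}(J,R')$, a submodule of the field of fractions of $R'$. By Lemma \ref{constant}, $R'/J$ and $B$ agree in codimension one, so they have the same canonical module. Hence $H/R'\cong B(-r)$. By Lemma \ref{vanishing}, the submodule $\{f\in R:\nu(f)\ge-1\}$ of $H$ has the same quotient, so it equals $H$. It contains all generators of $R$. Thus $R$ is the algebra generated by $H$, and $(\varphi,F)$ determines $X$.

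The 3-folds of Proposition \ref{existII} form a flat family over a dense open subset of $\mathcal P$. Take a curve germ in $\mathcal P$, with parameter $\lambda$, that starts at $(\varphi,F)$ and meets this subset. The flat limit of the ideals $J_\lambda$ is contained in $J$, and the two quotient rings have the same multiplicity. So the two ideals agree in codimension one on $Z$.

Choose $g_\lambda\in J_\lambda$ with nonzero limit $g$. As $R'$ is normal, the limit of $g_\lambda H_\lambda\subset R'_\lambda$ is contained in $gH$. It equals $gH$, since the Hilbert series agree. So the generators of $R$ lift to the family. The algebra generated by the lifts is flat over the curve. Its special fibre surjects onto $R$, and its general fibre is contained in $R_\lambda$. As $R$ and $R_\lambda$ have the same Hilbert series, both maps are isomorphisms.

Hence $X$ deforms to the 3-folds of Proposition \ref{existII}. Each series of Block IV has exactly one family, and Theorem \ref{main} is proved. \qed

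\section{Example}

Consider \#39890, that is, $X\subset\PP(1,2,5,7,8,9,10,11)$. Projection from the $\frac1{11}(2,10,1)$ point gives $Z\subset\PP(1,2,5,7,8,9,10)$, which contains $D=\PP(1,2,10)$. The matrix \eqref{matrix} has degrees
\[
\begin{pmatrix}5&7&6&8\\&8&7&9\\&&9&11\\&&&10\end{pmatrix}
\quad\text{and restricts on $D$ to}\quad
\begin{pmatrix}0&0&vp_1&v'p_1\\&0&vp_2&v'p_2\\&&vp_3&v'p_3\\&&&x_{10}\end{pmatrix}.
\]
The four families correspond to four ways of factoring the $3\times2$ block over $\C[x_1,\xi]$. The numbers of nodes come from the Porteous formula of Section \ref{typeI}.
\[
\begin{array}{c|c|c|c|l}
t&\deg\pp&\deg(v,v')&\text{nodes}&\text{format}\\\hline
-4&6,7,9&0,2&9&\text{Tom}\\
-2&4,5,7&2,4&10&\text{intermediate}\\
0&2,3,5&4,6&11&\text{intermediate}\\
2&0,1,3&6,8&12&\text{Jerry}
\end{array}
\]
The first and last are the families Tom$_3$ and Jerry$_{24}$ of \cite{C}.

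\begin{thebibliography}{99}

\bibitem{BKR} G.~Brown, M.~Kerber and M.~Reid, Fano 3-folds in codimension 4, Tom and Jerry. Part I, \emph{Compos. Math.} 148 (2012), 1171--1194.

\bibitem{BS} G.~Brown and K.~Suzuki, Fano 3-folds with divisible anticanonical class, \emph{Manuscripta Math.} 123 (2007), 37--51.

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, \emph{Amer. J. Math.} 99 (1977), 447--485.

\bibitem{C} L.~Campo, Fano 3-folds and double covers by half elephants, arXiv:2103.17219.

\bibitem{CD} S.~Coughlan and T.~Ducat, Constructing Fano 3-folds from cluster varieties of rank 2, \emph{Compos. Math.} 156 (2020), 1873--1914.

\bibitem{D} T.~Ducat, Constructing $\Q$-Fano 3-folds \`a la Prokhorov \& Reid, \emph{Bull. Lond. Math. Soc.} 50 (2018), 420--434.

\bibitem{F} A.~R.~Fletcher, Inverting Reid's exact plurigenera formula, \emph{Math. Ann.} 284 (1989), 617--629.

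\bibitem{SGA} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{KuM} A.~Kustin and M.~Miller, Constructing big Gorenstein ideals from small ones, \emph{J. Algebra} 85 (1983), 303--322.

\bibitem{P} S.~Papadakis, Type II unprojection, \emph{J. Algebraic Geom.} 15 (2006), 399--414.

\bibitem{PR} S.~Papadakis and M.~Reid, Kustin--Miller unprojection without complexes, \emph{J. Algebraic Geom.} 13 (2004), 563--577.

\bibitem{PrR} Y.~Prokhorov and M.~Reid, On $\Q$-Fano 3-folds of Fano index 2, \emph{Adv. Stud. Pure Math.} 70 (2016), 397--420.

\bibitem{RS} G.~V.~Ravindra and V.~Srinivas, The Grothendieck--Lefschetz theorem for normal projective varieties, \emph{J. Algebraic Geom.} 15 (2006), 563--590.

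\bibitem{Sa} T.~Sano, On deformations of $\Q$-Fano 3-folds, \emph{J. Algebraic Geom.} 25 (2016), 141--176.

\bibitem{Su} K.~Suzuki, On Fano indices of $\Q$-Fano 3-folds, \emph{Manuscripta Math.} 114 (2004), 229--246.

\bibitem{Tak} H.~Takagi, Key variety construction of Sarkisov links for prime $\Q$-Fano threefolds of codimension four associated to Type II$_2$ projections, arXiv:2604.12698.

\bibitem{Tay} R.~Taylor, \emph{Type II unprojections, Fano threefolds and codimension four constructions}, PhD thesis, University of Warwick, 2020.

\end{thebibliography}

\end{document}
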